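# The Limits of Bias Correction in Panel Local Projections with Unrestricted Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bias corrections for panel local projections can break down when the controls are persistent. We ask what can be achieved when only the equation that defines the shock is specified, and the dynamics of the controls and the outcome are left unrestricted. The impulse response is then not always identified: two homoskedastic Gaussian designs generate the same data, yet have responses $\pm(h+1)/(2T)$ at horizon $h$. Hence no bias correction is uniformly valid unless $N(h+1)/T\to0$. We construct a confidence interval that is uniformly valid at any ratio $N/T$. Its length adapts to the unknown dynamics, and the part of its length that is due to the bias matches a lower bound for all uniformly valid intervals. With mean-reverting controls, including the local-to-unity case in which the half-panel jackknife fails, it is asymptotically as short as an infeasible bias-free interval.

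## 1. Introduction

Local projections (LPs) estimate an impulse response by regressing a future outcome on a shock and a set of controls, one horizon at a time (Jordà, 2005). In a single time series, lag-augmented LPs give valid inference for stationary and unit-root data alike (Montiel Olea and Plagborg-Møller, 2021).

In a panel of $N$ units and $T$ periods, the fixed-effect (FE) version of the method suffers from the bias of Nickell (1981). With persistent data, the bias at horizon $h$ is of order $(h+1)/T$, against a standard error of order $\sqrt{(h+1)/(NT)}$. Herbst and Johannsen (2024) correct it analytically. Mei, Sheng and Shi (2023) use the half-panel jackknife (HPJ) of Dhaene and Jochmans (2015), whose attraction is that it needs no model for the controls.

Dhaene and Juodis (2026) study both corrections with one autoregressive control. They find that the analytical correction fails at and near a unit root, and that the HPJ fails in the local-to-unity range. They note that existing uniform procedures are tied to specific dynamic models, and they leave general controls and residualized shocks open. Liao, Mei and Shi (2024) obtain unified inference, also for LPs, when the predictors are autoregressive with weakly dependent errors and $N/T$ is bounded. The underlying question remains. Can the bias be removed uniformly without a model for the controls? If not, what is the best valid inference?

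**This paper.** We specify only the equation that turns an observed variable into a shock. The controls need only be predetermined. Controls and outcome may be nonstationary, nonlinear, and heterogeneous in their dynamics. Our contribution has three parts.

*i)* We show that a uniformly valid bias correction does not exist (Theorem 1). The impulse response can fail to be identified, by an amount of the same order as the FE bias. In the worst case, no estimator improves on the rate of the uncorrected FE estimator.

*ii)* We construct a confidence interval that is nevertheless uniformly valid, with no restriction on $N/T$ and at horizons up to a fixed fraction of $T$ (Theorem 2).

*iii)* We determine how short such an interval can be. The unavoidable cost of the bias is governed by two features of the controls, and our interval attains it up to a constant without knowing either (Theorem 3). In standard designs the cost is asymptotically zero (Proposition 2).

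Several ingredients have precedents. Combining backward and forward demeaning is due to Hayakawa (2009) and Westerlund, Karabiyik and Narayan (2017). Our moment conditions are long-lag versions of those of Anderson and Hsiao (1981) and Ahn and Schmidt (1995). In the panel AR(1) model with a unit root, the quadratic moments give second-order identification (Kruiniger, 2013; Bun and Kleibergen, 2022). They can also leave two candidate values when the error variance changes over time (Alvarez and Arellano, 2022; Gørgens, Han and Xue, 2019). Our example needs no changing variances and concerns the impulse response. It also differs from the non-identification that feedback causes under heterogeneous slopes (Chamberlain, 2022; Bonhomme, 2025). We invert the statistic of Stock and Wright (2000), take a union over the resulting set as in Berger and Boos (1994), and bound lengths by the two-point method, as in Low (1997).

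**Organization.** Section 2 describes the model and the procedure. Section 3 contains the results, Section 4 draws practical lessons, and Section 5 concludes. Proofs are in the Appendix.

## 2. The panel LP setup

### 2.1 The setting

We observe a shock variable $x_{it}$, an outcome $y_{it}$ and $k$ controls $c_{it}$, for $i=1,\dots,N$ and $t=1,\dots,T$. The controls are dated so that $c_{it}$ is known in period $t-1$, and $k$ is fixed. The first differences of all series have finite fourth moments. We drop the index $i$ for a generic unit. A *structure* is a joint law of the observed and unobserved variables.

**Assumption 1 (Weak exogeneity).** The units are iid. There is a filtration $(\mathcal F_t)_{t\ge0}$ such that $x_t$ and $y_t$ are $\mathcal F_t$-measurable, $c_t$ is $\mathcal F_{t-1}$-measurable, and
$$x_t=\eta+\pi_0'c_t+e_t,\qquad E[e_t\mid\mathcal F_{t-1}]=0,$$
where the fixed effect $\eta$ is $\mathcal F_0$-measurable.

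For simplicity let $T=4n$, and let $I_1,\dots,I_4$ be the four consecutive quarters of the sample. Given the horizon $h$ and an integer $m\ge1$ with $m+h\le n$, define
$$I_-=\{1,\dots,m\},\quad I_0=\{m+h+1,\dots,T-m-h\},\quad I_+=\{T-m+1,\dots,T\}.$$
Thus $I_0\supset I_2\cup I_3$. We write $\bar a_j$ for the mean of a series $a$ over $I_j$, and set $T_0=|I_0|$ and $\ell=h+1$.

The target is the population LP coefficient on the residualized shock,
$$\theta=\frac1{S_0}\sum_{t\in I_0}E[e_t(y_{t+h}-y_{t-1})],\qquad S_0=\sum_{t\in I_0}E[e_t^2].\tag{1}$$
In a vector autoregression (VAR) with $x$ ordered first, $\theta$ is the usual impulse response. Under heterogeneity or nonlinearity, and suitable exogeneity of the shock, it is a weighted average of causal effects (Kolesár and Plagborg-Møller, 2025). We impose no equation on $y$ or $c$.

### 2.2 The weak-exogeneity bias

For two series $a$ and $u$, let $\langle a,u\rangle=\sum_{t\in I_0}(a_t-\bar a_0)(u_t-\bar u_0)$ be the within product. Its forward–backward counterpart is
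$$\langle a,u\rangle_*=\sum_{t\in I_0}(a_t-\bar a_+)(u_t-\bar u_-)=\langle a,u\rangle+T_0(\bar a_0-\bar a_+)(\bar u_0-\bar u_-).\tag{2}$$

Let $X_t=(x_t,c_t')'$ and $v_t(\beta)=y_{t+h}-\beta'X_t$. The FE estimator $\hat\beta$ solves $\sum_i\langle X_i,v_i(\beta)\rangle=0$, and $\hat\theta_{FE}$ is its first element. Let $\beta_\infty$ solve the corresponding population equation, with first element $\theta_\infty$. Put $v=v(\beta_\infty)$ and $\hat v=v(\hat\beta)$.

Fix $t\in I_0$, and let $\beta_1$ be the first element of $\beta$. Because $m+h<t$, the variable $v_t(\beta)-\bar v_-(\beta)$ equals $(y_{t+h}-y_{t-1})-\beta_1e_t$ plus an $\mathcal F_{t-1}$-measurable term. Because $t+h\le T-m$, it is uncorrelated with $\bar e_+$. Therefore
$$E\langle e,v(\beta)\rangle_*=(\theta-\beta_1)S_0\quad\text{for every }\beta.\tag{3}$$
Since $E\langle e,v\rangle=0$, this gives an exact formula for the FE bias:
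$$\theta-\theta_\infty=\frac{T_0}{S_0}\,E[(\bar e_0-\bar e_+)(\bar v_0-\bar v_-)].\tag{4}$$

### 2.3 Bias correction

If $\pi_0$ were known, we could estimate (4) directly. For a candidate value $\pi$, define
$$r_t(\pi)=x_t-\pi'c_t,\qquad\psi(\pi)=\langle r(\pi),\hat v\rangle_*,\qquad S(\pi)=\tfrac{T_0}{T_0-1}\langle r(\pi),r(\pi)\rangle.$$
The corrected estimator and its clustered standard error are
$$\hat\theta(\pi)=\hat\theta_{FE}+\frac{\sum_i\psi_i(\pi)}{\sum_iS_i(\pi)},\qquad
se(\pi)=\frac{\big(\sum_i\{\psi_i(\pi)-(\hat\theta(\pi)-\hat\theta_{FE})S_i(\pi)\}^2\big)^{1/2}}{\sum_iS_i(\pi)}.$$

The difficulty lies in $\pi_0$. We use $2k+1$ moment functions $g=(g_1',g_2',q)'$, each evaluated at $r=r(\pi)$:
$$g_1=\sum_{t\in I_2}(c_t-\bar c_1)(r_t-r_{t+n}),\qquad g_2=\sum_{t\in I_2}(c_{t+n}-c_t)(r_{t+n}-\bar r_4),$$
$$q=n(\bar r_3-\bar r_2)(\bar r_4-\bar r_1).$$
At $\pi_0$, every shock in $g_1$ and $g_2$ multiplies a predetermined variable, and $q$ involves only products of shocks from different periods. Hence $Eg(\pi_0)=0$.

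These moments are chosen because every series $f$ satisfies the identity
$$\sum_{t\in I_2}(f_{t+n}-f_t)^2=\sum_{t\in I_2}(f_t-\bar f_1)(f_t-f_{t+n})+\sum_{t\in I_2}(f_{t+n}-f_t)(f_{t+n}-\bar f_4)+n(\bar f_3-\bar f_2)(\bar f_4-\bar f_1).\tag{5}$$
To check it, write the last term as $\sum_{t\in I_2}(f_{t+n}-f_t)(\bar f_4-\bar f_1)$ and factor out $f_{t+n}-f_t$. Applied to $f=(\pi_0-\pi)'c$, the identity says that the curvature of the quadratic moment makes up for whatever relevance the linear moments lack. This holds whatever process generates the controls.

For a critical value $\kappa\ge1$, let
$$\hat\Pi=\Big\{\pi:\ \Big(\sum_ia'g_i(\pi)\Big)^2\le\kappa^2\sum_i\big(a'g_i(\pi)\big)^2\ \text{ for all }a\in\mathbb R^{2k+1}\Big\}.$$
This is the set on which the continuously updated GMM criterion is at most $\kappa^2$. Let $z$ be the $1-\tau/2$ standard normal quantile. Our interval $CI$ is the smallest closed interval that contains
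$$\bigcup_{\pi\in\hat\Pi}\big[\hat\theta(\pi)-z\,se(\pi),\ \hat\theta(\pi)+z\,se(\pi)\big].$$

## 3. Asymptotic results

### 3.1 Data-generating process

Write $\|\cdot\|_p$ for the $L^p$ norm. For a series $a$, let $\|a\|_w^2=\sum_t\|a_t-\bar a\|_4^2$, where the sum and the mean run over all sample periods in which $a$ is defined. Let
$$G=\sum_{t\in I_2}E[(c_{t+n}-c_t)(c_{t+n}-c_t)'],\qquad|\delta|_G^2=\delta'G\delta.$$
Define
$$\phi(\beta)=\langle e,v(\beta)\rangle_*+(\beta_1-\theta)S(\pi_0),\qquad\phi=\phi(\beta_\infty),\qquad V=\|v\|_w.$$

**Assumption 2 (Moments).** For a constant $K$ and a scale $\sigma>0$:

i) $E[e_t^2]\ge\sigma^2/K$ and $\|e_t\|_4\le\sigma$ for all $t$, and $T/K\le m\le n-h$.

ii) $G$ is nonsingular, and $\|\delta'c\|_w^2\le K|\delta|_G^2$ for all $\delta$.

iii) $\operatorname{Var}\phi$ is positive and at least $\sigma^2V^2/K$.

iv) $E[Z^4]\le K(E[Z^2])^2$ for $Z=\phi$ and for every $Z=a'g(\pi_0)$.

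Condition ii) bounds the kurtosis of the controls and requires a non-negligible share of their variation to appear in the middle of the sample. It does not limit how large that variation is. Condition iii) excludes a degenerate score. Condition iv) is a Lyapunov condition. It holds with $K=81$ for every Gaussian structure, because any polynomial $Z$ of degree two in Gaussian variables satisfies $\|Z\|_4\le3\|Z\|_2$ (Janson, 1997, Theorem 5.10). No condition involves a mixing rate, an autoregressive root, or a moment of the fixed effects.

The structure, $h$, $m$ and $\sigma$ may all change with $(N,T)$, while $K$ and $k$ are fixed. A result that holds along every such sequence holds uniformly. We write $C$ for constants that depend only on $K$ and $k$.

Two quantities describe the outcome:
$$s=\frac{\sqrt{\operatorname{Var}\phi}}{\sqrt N\,S_0},\qquad L=\sqrt T\,\|\bar v_0-\bar v_-\|_2.$$
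Here $s$ is the standard error of the infeasible estimator $\hat\theta(\pi_0)$, and $L$ is a long-run standard deviation of the LP residual. For a random-walk outcome with unit-variance innovations, $s\asymp\sqrt{\ell/(NT)}$ and $L\asymp\ell$.

To describe the controls, expand the population moments around $\pi_0$:
$$Eg_a(\pi_0-\delta)=J_a\delta\quad(a=1,2),\qquad Eq(\pi_0-\delta)=b'\delta+\delta'H\delta.$$
By (5),
$$|\delta|_G^2=\delta'(J_1+J_2+H)\delta.\tag{6}$$
Let $D(\delta)=|J_1\delta|_{G^{-1}}+|J_2\delta|_{G^{-1}}$, and define
$$M=\min_{\delta\ne0}\frac{D(\delta)}{|\delta|_G},\qquad B=\frac{|b|_{G^{-1}}}{\sigma}.$$

The index $M$ measures mean reversion over a quarter of the sample. It is zero if some combination of the controls is a martingale. The index $B$ measures long-run feedback. If $\Gamma(l)=E[(c_{t+l}-c_t)e_t]$ does not depend on $t$, then $b$ is $2n$ times an average of $\Gamma(l)-\Gamma(l+n)$ over $1\le l<2n$. So $B$ is small when the response of the controls to a shock levels off within the sample. We always have $B\le C$ (Appendix A.2).

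The two indices enter through the modulus
$$\rho(\varepsilon)=\sup\big\{|\delta|_G:\ D(\delta)\le\varepsilon,\ |\delta|_G^2\le|b'\delta|/\sigma+\varepsilon\big\}\ \le\ \min\{B+\sqrt\varepsilon,\ \varepsilon/M\}.\tag{7}$$

### 3.2 Non-uniformity of every bias correction

Identification can fail in only one way.

**Proposition 1.** Suppose that two structures satisfy Assumption 1 with square-integrable shocks, have slopes $\pi_0$ and $\pi_0-\delta$, and generate the same distribution of the data. Then the increments $\delta'(c_{t+1}-c_t)$ are martingale differences with respect to the observed history, and $|\delta|_G^2+b'\delta=0$.

With a single control and $G>0$, there is thus at most one false value of the slope. The next theorem shows that it occurs in a very regular design.

**Theorem 1.** Let $k=1$ and $c_t=y_{t-1}$. For each $|\lambda|\le1/(2T)$ there is a Gaussian structure $P_\lambda$ that satisfies Assumption 1, with iid $N(0,1)$ shocks, $\eta\sim N(0,1)$ and $y_0=0$, such that
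$$\pi_0=\lambda,\qquad E[e_t(y_{t+h}-y_{t-1})]=\lambda(h+1)\quad\text{whenever }t+h\le T.$$

a) $P_\lambda$ and $P_{-\lambda}$ generate the same distribution of the data. Under both, $y$ is a standard Gaussian random walk that is independent of the whole sequence $x$.

b) There are also strictly stationary, finitely dependent Gaussian structures with these slopes and responses, and with iid $N(0,1)$ shocks, in which the first-differenced data have the same distribution for $\lambda$ and $-\lambda$.

Under $P_\lambda$, a shock raises the current and all later growth rates of $y$ by $\lambda$. The variable $x$ reacts to the lagged level of $y$, and the fixed effect has covariance $-\lambda$ with each growth rate. These three channels cancel in every covariance between $x$ and $y$, and only $\lambda^2$ remains visible. Taking $\lambda=1/(2T)$ immediately gives the following.

**Corollary 1.** For every $N$ and every estimator $\tilde\theta$, we have $|\tilde\theta-\theta|\ge\ell/(2T)$ with probability at least $1/2$ under one of $P_{\pm1/(2T)}$. In particular, $\sqrt{NT/\ell}\,(\tilde\theta-\theta)$ can have a centered normal limit under both only if $N\ell/T\to0$. For estimators that are invariant to unit-specific shifts in $x$ and $y$, the same holds for the stationary structures of part b).

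The last statement covers the FE estimator, its analytical and jackknife corrections, and GMM on differenced data. The failure of uniformity found by Dhaene and Juodis (2026) is therefore shared by every correction that leaves the controls unrestricted. When $h$ is proportional to $T$, the response cannot even be estimated consistently.

### 3.3 Coverage and length

Uniformly valid inference remains possible.

**Theorem 2.** Let Assumptions 1–2 hold, and let $N,T\to\infty$ at arbitrary relative rates, with $\kappa/\sqrt N\to0$. Put $\rho=\rho(\kappa/\sqrt N)$ and
$$R=\rho\Big(s+\frac{L}{\sigma T}\Big).$$

a) $P(\theta\in CI)\ge1-\tau-P(\chi^2_{2k+1}>\kappa^2)-o(1)$.

b) $(\hat\theta(\pi_0)-\theta)/s\to_dN(0,1)$. Uniformly over $\pi\in\hat\Pi$,
$$|\pi-\pi_0|_G=O_P(\sigma\rho),\qquad\hat\theta(\pi)=\hat\theta(\pi_0)+O_P(R),\qquad se(\pi)=s+o_P(s)+O_P(R).$$
Hence the length of $CI$ is at most $2zs+o_P(s)+O_P(R)$.

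c) If $\kappa\to\infty$ and $R/s\to0$, the endpoints of $CI$ are $\hat\theta(\pi_0)\pm zs+o_P(s)$.

d) The uncorrected estimator satisfies $\hat\theta_{FE}-\theta=O_P(s+L/(\sigma T))$.

Part a) holds whether or not $\theta$ is identified. In part b), $L/(\sigma T)$ bounds the order of the FE bias, and $\rho$ is the fraction of it that the data leave undetermined. In the situation of part c), we call $CI$ *oracle-equivalent*.

### 3.4 Optimal length

Let $\mathcal P$ be the class of structures that satisfy Assumptions 1–2 and have at most the scale of a random-walk outcome:
$$1\le\sigma\le K,\qquad L\le K\ell,\qquad s\le K\sqrt{\ell/(NT)}.$$
For $\bar B\ge0$ and $0\le\bar M\le1/8$, put
$$\bar\rho=\min\Big\{1,\ \bar B+N^{-1/4},\ \frac1{\bar M\sqrt N}\Big\}.$$

**Theorem 3.**

a) Fix $\kappa$. Along any sequence in $\mathcal P$ with $B\le\bar B$, $M\ge\bar M$ and $N,T\to\infty$, the length of $CI$ is
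$$O_P\Big(\sqrt{\frac{\ell}{NT}}+\bar\rho\,\frac{\ell}{T}\Big).$$

b) There are absolute constants $K$ and $c_0>0$ for which the following holds when $k=1$, $\ell\le c_0T$ and $m=\lceil T/8\rceil$. The class $\mathcal P$ contains $P_{\pm1/(2T)}$. It also contains a structure with $B\le\bar B$ and $M\ge\bar M$ under which every interval with coverage at least $1-\tau$ throughout $\mathcal P$ has length at least $c_0\bar\rho\,\ell/T$, with probability at least $0.9-2\tau$.

Thus one procedure, which uses neither $\bar B$ nor $\bar M$, attains the optimal order of the bias term in all of these classes at once. The cost has three regimes.

| Controls | Cost of the bias |
|---|---|
| Mean-reverting ($\bar M\asymp1$) | $\ell/(T\sqrt N)$ |
| Martingale-like, feedback levels off ($\bar M=\bar B=0$) | $\ell/(TN^{1/4})$ |
| Martingale-like, feedback keeps growing ($\bar M=0$, $\bar B\asymp1$) | $\ell/T$ |

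Together with Corollary 1 and Theorem 2 d), the result also gives the minimax estimation rate over $\mathcal P$ when $N\ell\ge T$. It is $\ell/T$, and the uncorrected FE estimator attains it.

### 3.5 Stationary and autoregressive controls

We now evaluate the indices in standard designs. Let $\mu$ be an unrestricted $\mathcal F_0$-measurable vector.

**Proposition 2.**

a) Let $c_t-\mu$ be covariance stationary with mean zero. Let $\mathcal R(l)$ be its autocovariances after standardizing the variance to the identity. If $\|\mathcal R(n)\|+T^{-1}\sum_{l=1}^T\|\mathcal R(l)\|\le1/18$, then $M\ge1/8$.

b) Let $c_{t+1}-\mu=F(c_t-\mu)+\nu_t$, with all eigenvalues of $F$ in the closed unit disc, and let $y_t$ be an element of $c_{t+1}$. Let $(e_t,\nu_t)$ be iid centered Gaussian and independent of $\mathcal F_{t-1}$, with $E[e_t^2]>0$, and let $c_1-\mu$ be centered Gaussian. Define
$$U_t=\operatorname{Var}(c_t-\mu),\qquad W_p=\sum_{l=0}^{p-1}F^l\operatorname{Var}(\nu_t)F'^{\,l},\qquad\xi_t=y_{t+h}-E[y_{t+h}\mid\mathcal F_{t-1},e_t].$$
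Suppose that $W_k$ is nonsingular, $U_1\preceq U_2$, $U_1\preceq KW_T$, $E[\xi_t^2]>0$, $T/K\le m\le n-h$ and $\ell/T\to0$. Then Assumption 2 eventually holds with constant $C$, and
$$\rho(\varepsilon)\le C\sqrt\varepsilon,\qquad s^2=\frac{E[\xi_t^2]}{NT_0E[e_t^2]}(1+o(1)),\qquad\frac{L}{\sigma Ts}\le C\sqrt{\frac{N\ell}{T}}.$$
If $k=1$ and $F=\alpha$, then also $M\ge|1-\alpha^n|/C$.

Part a) allows nonlinear dynamics and long memory. Whenever $M$ is bounded away from zero, (7) and Assumption 2 iii) give $R/s\le C\kappa(N^{-1/2}+L/V)$. So, with $\kappa\to\infty$, the interval is oracle-equivalent at any $N/T$ as long as $\kappa L/V\to0$.

Part b) allows any lag order, cointegration, and repeated or complex unit roots. It gives oracle equivalence when $N\ell^2/T^2\to0$ and $\kappa\to\infty$ slowly enough.

The design of Dhaene and Juodis (2026), with Gaussian errors, is the case $k=1$, $U_1=0$ and $\alpha=\exp(-cT^{-\gamma})$. There, $s^2$ is their FE variance for $T_0$ periods. For $\gamma\le1$ we have $1-\alpha^n\ge1-e^{-c/4}$. Hence, with $\kappa\to\infty$ slowly, $CI$ is oracle-equivalent at every $N/T$ throughout $\gamma\le1$. This includes $\gamma=1$, where both the analytical correction and the HPJ fail.

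## 4. Takeaways for empirical researchers

### 4.1 A corrected point estimate rests on assumptions about the controls

Attaching a conventional interval to a corrected estimate amounts to ruling out slowly accumulating feedback in nearly integrated controls. Theorem 1 shows that the data cannot always verify this, and the amount at stake is not small. The first application in Dhaene and Juodis (2026) has $N=76$ and about 32 periods. At those dimensions and $h=10$, the two equivalent responses are $\pm0.17$, while $\sqrt{\ell/(NT)}$ is about $0.07$.

### 4.2 The interval shows when those assumptions matter

The set $\hat\Pi$ does not depend on the horizon and is computed once. For each $\pi$ in it, $\hat\theta(\pi)$ and $se(\pi)$ have closed forms. If $\kappa^2$ is the $1-\tau_1$ quantile of $\chi^2_{2k+1}$, asymptotic coverage is at least $1-\tau-\tau_1$. When $\hat\theta(\pi)$ barely moves over $\hat\Pi$, the result is an ordinary bias-corrected interval. When it moves substantially, the correction is uncertain and the interval widens accordingly.

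The procedure sets aside $2(m+h)$ periods, and $m/T$ may be any small fixed fraction. Additive time effects can be removed by differencing disjoint pairs of units. This preserves Assumption 1 and the target (1), but halves $N$.

## 5. Conclusions

When the controls are unrestricted, the bias of panel LPs contains a component that no estimator can remove. Uniform bias correction is therefore impossible. Uniform inference is possible at any $N/T$, and in standard designs it is asymptotically free.

Our lower bounds are sharp up to constants, in the worst case over each class indexed by $(\bar B,\bar M)$. We maintain independent units and a linear shock equation with a common slope, and we have not studied finite-sample performance. General cross-sectional dependence and heterogeneous shock equations remain open.

## Appendix. Proofs

### Notation

Write $\mathbb E_N$ for the average over units and $\|Z\|_N=(\mathbb E_NZ^2)^{1/2}$. A *unit constant* is a random variable that does not vary with $t$. Adding one to a series changes none of our statistics. Throughout, $f_t=\delta'c_t$.

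In A.1 and A.2 we rescale $x$ and transform $c$ linearly so that $\sigma=1$ and $G=I$. The procedure and all statements are equivariant under these changes. We use three facts repeatedly.

**(F1)** Each block $I_j$ has length at least $T/C$. By Minkowski's and Cauchy–Schwarz's inequalities,
$$\|\bar a_j-\bar a\|_4\le C\|a\|_w/\sqrt T,\qquad\sum_t\|a_t-\bar a_j\|_4^2\le C\|a\|_w^2.$$
Hence $\langle a,u\rangle$, $\langle a,u\rangle_*$, and the bilinear forms that define $g_1$, $g_2$ and $q$ have $L^2$ norm at most $C\|a\|_w\|u\|_w$.

**(F2)** We have $\|e\|_w\le2\sqrt T$ and, by Burkholder's inequality, $\|\bar e_j\|_4\le C/\sqrt T$. If each $a_t$ is $\mathcal F_{t-1}$-measurable, then $\|\sum_ta_te_t\|_2^2\le\sum_t\|a_t\|_4^2$.

**(F3)** By Chebyshev's and Markov's inequalities, $\mathbb E_NZ=EZ+O_P(\|Z\|_2/\sqrt N)$ and $\|Z\|_N=O_P(\|Z\|_2)$.

### A.1. Auxiliary lemmas

For $\Delta=(d,\Delta_c')'$, put $\delta=d\pi_0+\Delta_c$. Then $\Delta'X_t=de_t+f_t$ up to a unit constant. Define $|\Delta|_X^2=Td^2+|\delta|^2$.

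**Lemma 1.** Under Assumptions 1 and 2 i)–ii), and for $T\ge C$:

a) $E\phi(\beta)=0$ for all $\beta$, and $\|\phi(\beta+\Delta)-\phi(\beta)\|_2\le C|\Delta|_X$.

b) $\|\Delta'X\|_w\le C|\Delta|_X$ and $E\langle\Delta'X,\Delta'X\rangle\ge|\Delta|_X^2/C$.

*Proof.* The shocks are serially uncorrelated, so $ES(\pi_0)=S_0$. Then $E\phi(\beta)=0$ follows from (3). Next,
$$\phi(\beta+\Delta)-\phi(\beta)=d\,\{S(\pi_0)-\langle e,e\rangle_*\}-\langle e,f\rangle_*,$$
where
$$S(\pi_0)-\langle e,e\rangle_*=\frac{\langle e,e\rangle}{T_0-1}-T_0(\bar e_0-\bar e_+)(\bar e_0-\bar e_-),$$
$$\langle e,f\rangle_*=\sum_{t\in I_0}e_t(f_t-\bar f_-)-T_0\,\bar e_+(\bar f_0-\bar f_-).$$
By (F1)–(F2), these have $L^2$ norms at most $C$ and $C|\delta|$. This proves a).

The first bound in b) is the triangle inequality. For the second, note that $E\langle e,e\rangle\ge T/C$. Also $E\langle f,f\rangle\ge|\delta|^2/2$, because $\sum_{t\in I_2}(f_{t+n}-f_t)^2\le2\langle f,f\rangle$. Since $E\langle e,f\rangle_*=0$, (2) and (F1)–(F2) give $|E\langle e,f\rangle|\le C|\delta|$. The cross term is therefore at most $|\delta|^2/4+Cd^2$, and it is absorbed when $T\ge C$. ∎

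**Lemma 2.** Let the conditions of Lemma 1 hold. Suppose that $\xi_t$ equals $v_t(\beta^\circ)$ up to a unit constant, where $\beta^\circ$ has first element $\theta$. Suppose that, for all $t$ and $\delta$,
$$\|\xi_t\|_4\le\omega_1,\qquad\|\bar\xi_0\|_4+\|\bar\xi_-\|_4\le\frac{\omega_2}{\sqrt T},\qquad\Big|\sum_{t\in I_0}E[(f_t-\bar f_-)\xi_t]\Big|\le\omega_2|\delta|_G.$$
Then $V\le C(\sqrt T\omega_1+\omega_2)$, $L\le C\omega_2$, and $\|\phi-\sum_{t\in I_0}e_t\xi_t\|_2\le C\sigma\omega_2$.

*Proof.* By (3), $E\langle e,\xi\rangle_*=0$, so (2) gives $|E\langle e,\xi\rangle|\le C\omega_2$. Moreover,
$$\langle f,\xi\rangle=\sum_{t\in I_0}(f_t-\bar f_-)\xi_t-T_0(\bar f_0-\bar f_-)\bar\xi_0,$$
so $|E\langle f,\xi\rangle|\le C\omega_2|\delta|$.

Let $\Delta=\beta_\infty-\beta^\circ$. The normal equations give
$$E\langle\Delta'X,\Delta'X\rangle=E\langle\Delta'X,\xi\rangle\le C\omega_2|\Delta|_X.$$
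Hence $|\Delta|_X\le C\omega_2$ by Lemma 1 b). Since $v=\xi-\Delta'X$ up to a unit constant, the bounds on $V$ and $L$ follow from (F1).

Finally, $\|\phi-\phi(\beta^\circ)\|_2\le C\omega_2$ by Lemma 1 a), and
$$\phi(\beta^\circ)=\langle e,\xi\rangle_*=\sum_{t\in I_0}e_t\xi_t-T_0(\bar e_0\bar\xi_-+\bar e_+\bar\xi_0-\bar e_+\bar\xi_-).$$
The last term has $L^2$ norm at most $C\omega_2$. ∎

### A.2. Proof of Theorem 2

*Step 1: coverage of $\hat\Pi$.* Along any subsequence on which $\operatorname{Var}g(\pi_0)$ has constant rank $p\le2k+1$, change coordinates so that $g(\pi_0)\in\mathbb R^p$ has identity covariance. Its fourth moments are bounded by Assumption 2 iv). We have $\pi_0\in\hat\Pi$ if and only if
$$N(\mathbb E_Ng)'(\mathbb E_Ngg')^{+}(\mathbb E_Ng)\le\kappa^2.$$
By Lyapunov's theorem and (F3), the left side converges in distribution to $\chi^2_p$. Therefore $P(\pi_0\in\hat\Pi)\ge P(\chi^2_{2k+1}\le\kappa^2)-o(1)$.

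*Step 2: size of $\hat\Pi$.* Since $r(\pi_0-\delta)=\eta+e+f$, we have
$$g_{a,i}(\pi_0-\delta)=g_{a,i}(\pi_0)+J_{a,i}\delta,\qquad q_i(\pi_0-\delta)=q_i(\pi_0)+b_i'\delta+\delta'H_i\delta.$$
The coefficients $J_{a,i}$, $b_i$ and $H_i$ have means $J_a$, $b$ and $H$, and for a generic unit
$$b_i=n\{(\bar c_4-\bar c_1)(\bar e_3-\bar e_2)+(\bar c_3-\bar c_2)(\bar e_4-\bar e_1)\}.\tag{8}$$

All these coefficients have $L^2$ norm at most $C$. For $J_{a,i}$ and $H_i$ this is (F1). For $b_i$ and $q_i(\pi_0)$ it follows from the bounds on block means in (F1)–(F2). Finally, $g_1(\pi_0)$ is a difference of two martingale sums, and $g_2(\pi_0)$ is a martingale sum minus $n(\bar c_3-\bar c_2)\bar e_4$, so (F1)–(F2) bound them too. In particular, $B\le C$.

Let $\varepsilon=\kappa/\sqrt N\ge N^{-1/2}$. For $\pi\in\hat\Pi$, each coordinate $Z$ of $g(\pi)$ satisfies $|\mathbb E_NZ|\le\varepsilon\|Z\|_N$. Apply (F3) to the finitely many coefficients. This gives a variable $Y=O_P(1)$, with $Y\ge1$, such that for all $\pi_0-\delta\in\hat\Pi$,
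$$D(\delta)\le Y\varepsilon(1+|\delta|),\qquad|b'\delta+\delta'H\delta|\le Y\varepsilon(1+|\delta|^2).$$
By (6),
$$|\delta|^2\le|b'\delta|+3Y\varepsilon(1+|\delta|^2).$$

With probability tending to one, $3Y\varepsilon\le1/2$. Then $|\delta|^2\le2|b'\delta|+6Y\varepsilon$, which implies $|\delta|\le2B+1\le C$ and $D(\delta)\le CY\varepsilon$. For a large enough constant $C'$, the vector $\delta/(C'Y)$ therefore satisfies both constraints in (7). Hence $|\delta|=O_P(\rho)$ uniformly on $\hat\Pi$. Note also that $\rho\le C$.

*Step 3: the estimator at $\pi_0$.* We have $\hat\beta-\beta_\infty=(\mathbb E_N\langle X,X'\rangle)^{-1}\mathbb E_N\langle X,v\rangle$ and $E\langle X,v\rangle=0$. Work in coordinates that are orthonormal for $|\cdot|_X$. Lemma 1 b), (F1) and (F3) give
$$|\hat\beta-\beta_\infty|_X=O_P(V/\sqrt N).\tag{9}$$

By Lemma 1 a), $\phi(\beta)$ is affine in $\beta$, with slope coefficients that have mean zero and bounded $L^2$ norm. Thus
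$$\mathbb E_N\{\phi(\hat\beta)-\phi\}=O_P(V/N),\qquad\|\phi(\hat\beta)-\phi\|_N=O_P(V/\sqrt N).$$
By Assumption 2 iii), $V\le C\|\phi\|_2$. Also $S_0\asymp T$ and $\|S(\pi_0)\|_2\le CT$, so $\mathbb E_NS(\pi_0)=S_0(1+o_P(1))$.

By the definitions,
$$\hat\theta(\pi_0)-\theta=\frac{\mathbb E_N\phi(\hat\beta)}{\mathbb E_NS(\pi_0)}.$$
Lyapunov's theorem now gives $(\hat\theta(\pi_0)-\theta)/s\to_dN(0,1)$.

The term in braces in $se(\pi_0)$ equals $\phi_i(\hat\beta)-(\hat\theta(\pi_0)-\theta)S_i(\pi_0)$. Its second part has $\|\cdot\|_N$ norm $O_P(sT)=o_P(\|\phi\|_2)$. By Assumption 2 iv), $\|\phi\|_N/\|\phi\|_2\to_p1$. Hence $se(\pi_0)/s\to_p1$. Together with Step 1, this proves part a).

*Step 4: variation over $\hat\Pi$.* Put $L_1=L+V/\sqrt N$. Then $L_1\le CV$ by (F1), and $L_1/T\le L/T+Cs$ by Assumption 2 iii). From (9) and (F1),
$$\sqrt T\,\|\bar{\hat v}_0-\bar{\hat v}_-\|_N=O_P(L_1).$$
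The FE normal equations give $\mathbb E_N\langle r(\pi),\hat v\rangle=0$ for every $\pi$. So, by (2),
$$\mathbb E_N\psi(\pi)=T_0\,\mathbb E_N[(\bar r_0(\pi)-\bar r_+(\pi))(\bar{\hat v}_0-\bar{\hat v}_-)].$$

Cauchy–Schwarz's inequality, (F1)–(F3) and Step 2 now give, uniformly on $\hat\Pi$,
$$\mathbb E_N\psi(\pi_0)=O_P(L_1),\qquad\mathbb E_N\{\psi(\pi)-\psi(\pi_0)\}=O_P(\rho L_1),$$
$$\|\psi(\pi)-\psi(\pi_0)\|_N=O_P(\rho V),\qquad\|S(\pi)-S(\pi_0)\|_N=O_P(\rho\sqrt T).$$
It follows that $\mathbb E_NS(\pi)=S_0(1+o_P(1))$, and that
$$\hat\theta(\pi_0)-\hat\theta_{FE}=O_P(L_1/T),\qquad\hat\theta(\pi)-\hat\theta(\pi_0)=O_P(\rho L_1/T)=O_P(R).$$
The first of these proves part d).

Between $\pi_0$ and $\pi$, the term in braces in $se(\pi)$ changes by
$$\{\psi(\pi)-\psi(\pi_0)\}-\{\hat\theta(\pi)-\hat\theta(\pi_0)\}S(\pi)-\{\hat\theta(\pi_0)-\hat\theta_{FE}\}\{S(\pi)-S(\pi_0)\}.$$
Each of the three terms has $\|\cdot\|_N$ norm $O_P(\rho V)$. Therefore $se(\pi)=s+o_P(s)+O_P(\rho s)$, which completes part b). Part c) follows because $P(\pi_0\in\hat\Pi)\to1$ when $\kappa\to\infty$. ∎

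### A.3. Identification and lower bounds

**Proof of Proposition 1.** Let $\mathcal O_{t-1}$ be generated by $c_1,\dots,c_t$ and by the values of $x$ and $y$ before period $t$. In both structures, $\mathcal O_{t-1}\subset\mathcal F_{t-1}$. The equations
$$E[r_t(\pi)-r_{t+1}(\pi)\mid\mathcal O_{t-1}]=0,\qquad Eg(\pi)=0$$
depend only on the distribution of the data, so they hold at both slopes. Subtracting the two versions of the first equation gives the martingale property. The second gives $J_1\delta=J_2\delta=0$ and $b'\delta+\delta'H\delta=0$. Now apply (6). ∎

**A family of structures.** Let $\iota$ be the $T$-vector of ones, and let $A$ be the $T\times T$ matrix with ones strictly below the diagonal and zeros elsewhere. Then $\|A\|_F^2\le T^2/2$.

Fix $\pi\in\mathbb R$, $|\lambda|\le1/(2T)$ and $j\in[0,1/2]$. Let $(\eta,e,w)$ be centered Gaussian, with $(\eta,e)\sim N(0,I_{T+1})$ and
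$$\operatorname{Var}(w)=\Sigma=I-\tfrac jT\iota\iota',\qquad E[w_re_t]=\lambda\,1\{t\le r\},\qquad E[w_r\eta]=-\lambda.$$
This law exists because
$$\operatorname{Var}(w\mid e,\eta)=\Sigma-\lambda^2(A+I)(A+I)'-\lambda^2\iota\iota'\succeq\Big(\frac12-\frac{T(T+1)/2+T}{4T^2}\Big)I\succ0.$$

Set $y_t=w_1+\dots+w_t$, $c_t=y_{t-1}$ and $x_t=\eta+\pi c_t+e_t$. Let $\mathcal F_t$ be generated by $\eta$ and $(e_r,w_r)_{r\le t}$. The shock $e_t$ is uncorrelated with, and hence independent of, $\mathcal F_{t-1}$. So Assumption 1 holds, and $E[e_t(y_{t+h}-y_{t-1})]=\lambda\ell$. Call this structure $P(\pi,\lambda,j)$.

We have $c=Aw$ and $\operatorname{Cov}(\eta\iota+e,w)=-\lambda A$. Therefore
$$w\sim N(0,\Sigma),\qquad x\mid w\sim N\big(\pi Aw-\lambda A\Sigma^{-1}w,\ \ I+\iota\iota'-\lambda^2A\Sigma^{-1}A'\big).\tag{10}$$

**Proof of Theorem 1.** Take $P_\lambda=P(\lambda,\lambda,0)$. By (10), $w\sim N(0,I)$ is independent of $x\sim N(0,I+\iota\iota'-\lambda^2AA')$. This law depends only on $\lambda^2$, which proves a).

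For b), let $(e_t)_{t\in\mathbb Z}$ be iid $N(0,1)$. Let $\zeta_t$ be an independent stationary Gaussian sequence whose autocovariances have Fourier series
$$\frac12-\lambda^2\Big|\sum_{l=0}^{T-1}\exp(\mathrm il\omega)\Big|^2.$$
This is a trigonometric polynomial bounded below by $1/4$, so $\zeta$ exists and is finitely dependent. Put
$$u_t=\lambda\sum_{l=0}^{T-1}e_{t-l}+\zeta_t,\qquad y_t=\sum_{l=0}^{T-1}u_{t-l},\qquad x_t=\lambda y_{t-1}+e_t.$$
These series are jointly stationary and finitely dependent. They satisfy Assumption 1 for the filtration generated by $(e,\zeta)$, and $u$ is white noise with variance $1/2$.

The increments are $w_t=u_t-u_{t-T}$. For $r,t\in\{1,\dots,T\}$, we get $E[w_rw_t]=1\{r=t\}$ and $E[w_re_t]=\lambda1\{t\le r\}$. So $(w,e)$ has the same law on the sample as under $P_\lambda$. The differenced data and the responses depend only on $(w,e)$ and $\lambda$, and b) follows from a). ∎

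**Proof of Theorem 3.** For a), (7) and $B\le C$ give $\rho(\kappa/\sqrt N)\le C\kappa\bar\rho$. Apply Theorem 2 b). We prove b) in three steps.

*Membership.* We show that every $P(\pi,\lambda,j)$ lies in $\mathcal P$. Take $\sigma=3^{1/4}$. Since $I/2\preceq\Sigma\preceq I$, we have $n^2/2\le G\le n^2$ and $\|c\|_w^2\le CT^2$. This gives Assumption 2 i)–ii), and Gaussianity gives iv).

Let $\xi_t=w_t+\dots+w_{t+h}-\theta e_t$, where $\theta=\lambda\ell$. It has the form required in Lemma 2, and $\ell/4\le E[\xi_t^2]\le\ell$. In a block mean of $\xi$, each $w_r$ has a coefficient of at most $C\ell/T$, so these means have $L^4$ norm at most $C\ell/\sqrt T$. Moreover, $|E[(c_t-\bar c_-)\xi_t]|\le\ell$ for $t\in I_0$. Lemma 2 thus applies with $\omega_1=C\sqrt\ell$ and $\omega_2=C\ell$.

By the formula for Gaussian fourth moments,
$$\operatorname{Var}\Big(\sum_{t\in I_0}e_t\xi_t\Big)=\sum_{t\in I_0}E[\xi_t^2]+\sum_{r,t\in I_0}E[e_t\xi_r]E[e_r\xi_t].\tag{11}$$
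Since $|E[e_t\xi_r]|\le\ell/T$, the last sum is at most $\ell^2$ in absolute value. For $\ell\le c_0T$ with $c_0$ small, we conclude that $\operatorname{Var}\phi\asymp T\ell$, $V^2\le CT\ell$ and $L\le C\ell$. This gives Assumption 2 iii) and the scale conditions, with absolute constants.

*Indices.* Distinct increments have covariance $-j/T$, and the mean distance between a period in $I_2$ and a period in $I_1$ is $n$. Hence $J_1=jn^3/T=jn^2/4$, and $M\ge J_1/G\ge j/4$. From $E[c_re_t]=\lambda(r-t)_+$ and (8), we get $b=-2\lambda n^2$. Hence $B\le|\lambda|T$.

*Two close structures.* Put $j=4\bar M$ and $\delta=c_0\bar\rho/T$, and define
$$P=P(0,\lambda,j),\qquad Q=P(\delta,\lambda+\delta,j),\qquad\lambda=\begin{cases}-\delta/2&\text{if }\bar B\ge N^{-1/4},\\0&\text{otherwise.}\end{cases}$$
For $c_0\le1/2$ both structures are well defined. Under $P$ we have $B\le\bar B$ and $M\ge\bar M$. The two values of $\theta$ differ by $\delta\ell=c_0\bar\rho\,\ell/T$.

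The law of $w$ is the same under $P$ and $Q$, and $\Sigma^{-1}=I+\frac{j}{(1-j)T}\iota\iota'$. In (10), the conditional means differ by $\frac{\delta j}{(1-j)T}A\iota\iota'w$, whose expected squared norm is at most $Cj^2\delta^2T^2$. The conditional variances differ by $\delta(\delta+2\lambda)A\Sigma^{-1}A'$, whose Frobenius norm is at most $T^2|\delta(\delta+2\lambda)|$.

Both conditional variances are at least $3I/4$, and they differ by at most $1/4$ in operator norm. The formula for the Kullback–Leibler divergence of Gaussian laws, together with $a-1-\log a\le(a-1)^2$ for $a\ge1/2$, bounds the divergence for one unit by
$$C\{j^2\delta^2T^2+T^4\delta^2(\delta+2\lambda)^2\}\le Cc_0^2/N.$$
Here we used $j\bar\rho\le4/\sqrt N$. We also used that either $\delta+2\lambda=0$, or $\lambda=0$ and $\bar\rho\le2N^{-1/4}$.

By Pinsker's inequality, for small $c_0$ the laws of the full sample are within $0.1$ in total variation. An interval with coverage $1-\tau$ under both $P$ and $Q$ then contains both values of $\theta$ with $P$-probability at least $0.9-2\tau$. ∎

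### A.4. Proof of Proposition 2

*Part a).* Standardize the variance to the identity. In an average over pairs of periods from two different quarters, each lag has weight at most $1/n=4/T$. Therefore
$$\delta'J_1\delta\ge n|\delta|^2\Big(1-\|\mathcal R(n)\|-\frac8T\sum_{l=1}^T\|\mathcal R(l)\|\Big)\ge\frac n2|\delta|^2.$$
Since $G\preceq4nI$, we obtain $D(\delta)|\delta|_G\ge\delta'J_1\delta\ge|\delta|_G^2/8$.

*Part b).* We may take $\mu=0$. Let $n_1=\lceil n/2\rceil$, and let $T$ be large enough that $n_1\ge k$.

*Step 1: comparing variances.* Put $p=\lfloor n_1/k\rfloor$. Any $l<2T$ can be written as $l=ip+r$ with $0\le r<p$ and $i\le32k$. The characteristic polynomial of $F^p$ has coefficients bounded by $2^k$, because its roots lie in the unit disc. By the Cayley–Hamilton theorem, $F^{ip+r}$ is a linear combination of $F^r,F^{p+r},\dots,F^{(k-1)p+r}$ with coefficients bounded by $C$. Summing over $i$ and $r$ gives
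$$W_{2T}\preceq CW_{kp}\preceq CW_{n_1}.$$

Since $U_{t+1}-U_t=F^{t-1}(U_2-U_1)F'^{\,t-1}$, the sequence $U_t$ is nondecreasing. Also $U_T\preceq(K+1)W_{2T}$. Conditioning on $\mathcal F_{t-1}$ in the definition of $G$ gives $G\succeq nW_n$. Hence
$$nW_{n_1}\preceq G\preceq4nU_T\preceq CnW_{n_1},\qquad\sum_{t=1}^TU_t\preceq CG.$$
With Gaussianity, this gives Assumption 2 i), ii) and iv).

*Step 2: the modulus.* Put $\tilde\delta=(I-F^n)'\delta$ and $\tilde f_t=\tilde\delta'c_t$. Write $\tilde f_{(j)}$ for the mean of $\tilde f$ over $I_j$. Since $E[c_{t+n}\mid\mathcal F_{t-1}]=F^nc_t$,
$$\tilde\delta'J_1\delta=\sum_{t\in I_2}E[(\tilde f_t-\tilde f_{(1)})\tilde f_t]=\frac12\sum_{t\in I_2}\Big\{E(\tilde f_t-\tilde f_{(1)})^2+E\tilde f_t^2-E\tilde f_{(1)}^2\Big\}.$$
Monotonicity of $U_t$ gives $E\tilde f_t^2\ge E\tilde f_{(1)}^2$. Conditioning on $\mathcal F_{n-1}$ gives $E(\tilde f_t-\tilde f_{(1)})^2\ge\tilde\delta'W_{t-n}\tilde\delta$. So
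$$\tilde\delta'J_1\delta\ge\frac n4\tilde\delta'W_{n_1}\tilde\delta\ge|\tilde\delta|_G^2/C,\qquad\text{and hence}\qquad|\tilde\delta|_G\le CD(\delta).\tag{12}$$
For $k=1$, this is the stated bound on $M$.

For $l\ge1$ we have $E[c_{t+l}e_t]=F^{l-1}E[\nu_te_t]$. With $\bar\Gamma=E[\bar c_4\bar e_3]$, it follows that $E[\bar c_2\bar e_1]=\bar\Gamma$ and $E[\bar c_4\bar e_2]=E[\bar c_3\bar e_1]=F^n\bar\Gamma$. By (8),
$$b'\delta=2n\,\delta'(I-F^n)\bar\Gamma=2n\,E[(\tilde f_{(4)}-\tilde f_{(2)})\bar e_3].$$
By (F1)–(F2) and (12), $|b'\delta|\le C\sigma|\tilde\delta|_G\le C\sigma D(\delta)$. The constraints in (7) then imply $|\delta|_G^2\le C\varepsilon$.

*Step 3: the outcome.* Iterating the VAR shows that $\xi_t$ has the form required in Lemma 2. It is stationary, Gaussian, $h$-dependent, and independent of $(\mathcal F_{t-1},e_t)$. Lemma 2 therefore applies with $\omega_1=C\|\xi_t\|_2$ and $\omega_2=C\sqrt\ell\,\|\xi_t\|_2$.

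Since $E[e_t\xi_r]=0$ for $t\le r$, the Gaussian formula behind (11) gives
$$\operatorname{Var}\Big(\sum_{t\in I_0}e_t\xi_t\Big)=T_0E[e_t^2]E[\xi_t^2].$$
As $\ell/T\to0$, Lemma 2 now yields
$$\operatorname{Var}\phi=T_0E[e_t^2]E[\xi_t^2](1+o(1)),\qquad V^2\le CTE[\xi_t^2],\qquad L^2\le C\ell E[\xi_t^2].$$
This gives Assumption 2 iii) and the remaining claims. ∎
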